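# Enforcing Hamilton cycles at linear bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the strict $(1:b)$ Avoider–Enforcer game on $K_n$, Enforcer can force Avoider to build a Hamilton cycle for every $b\le cn$, where $c>0$ is an absolute constant. The best previous bound was $(1-o(1))n/\ln n$. It follows that both threshold biases of the strict Hamiltonicity, perfect matching and $k$-vertex-connectivity games are $\Theta(n)$. In contrast, the thresholds of the strict perfect matching game on $K_{n,n}$ are $o(n)$.

## 1. Introduction

In the *strict* $(1:b)$ Avoider–Enforcer game on a graph, each round consists of Avoider claiming exactly one free edge and Enforcer then claiming exactly $b$ free edges, or all of them if fewer remain. Enforcer wins if Avoider's final graph has a given increasing property $\mathcal P$.

The outcome need not be monotone in $b$, so there are two thresholds. The lower threshold $f^-_{\mathcal P}$ is the largest integer such that Enforcer wins for all $b\le f^-_{\mathcal P}$. The upper threshold $f^+_{\mathcal P}$ is the largest $b$ for which he wins.

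### Previous results

Hefetz, Krivelevich and Szabó [7] showed that on $K_n$ both thresholds of the connectivity game are $(1/2+o(1))n$. For the Hamiltonicity and perfect matching games they left the order of magnitude open.

The best known bound for these two games is due to Krivelevich and Szabó [9]: Enforcer wins for $b\le(1-o(1))n/\ln n$. Under the *monotone* rules, where players may claim extra edges, this is asymptotically tight, as shown by Hefetz, Krivelevich, Stojaković and Szabó [6]. It is also the value predicted by random play. Under the strict rules, to our knowledge, the state of the art was
$$(1-o(1))\frac n{\ln n}\le f^-\le f^+=O(n),$$
where the upper bound is trivial. See [8, Section 6] for a survey.

### New results

Write $N(S)$ for the external neighbourhood of $S$. An $n$-vertex graph, $n\ge3$, is a *$C$-expander* if $|N(S)|\ge C|S|$ whenever $|S|<n/2C$, and every two disjoint sets of at least $n/2C$ vertices are joined by an edge.

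**Theorem 1.** *For every integer $C\ge2$ there is $c>0$ such that, for all large $n$ and every $1\le b\le cn$, Enforcer can force Avoider's graph to be a $C$-expander in the strict $(1:b)$ game on $K_n$.*

**Corollary 2.** *For the strict Hamiltonicity, perfect matching ($n$ even) and $k$-vertex-connectivity ($k$ fixed) games on $K_n$, both $f^-$ and $f^+$ are $\Theta(n)$.*

*Proof.* Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [3] proved that for every sufficiently large $C$, every $C$-expander is Hamiltonian. For even $n$ it then has a perfect matching. A $C$-expander on more than $C$ vertices is also $C$-connected, since one side of any separation has fewer than $n/2C$ vertices. So Theorem 1 gives the lower bounds. If $b>n\ge4$, Avoider claims fewer than $n/2$ edges and has an isolated vertex. ∎

The bipartite analogue is false.

**Theorem 3.** *For every $\beta>0$, all large $n$ and every $b\ge\beta n$, Avoider wins the strict $(1:b)$ perfect matching game on $K_{n,n}$.*

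### Method

Our use of stages and remainders resembles the method of Clemens, Ehrenmüller, Person and Tran [2] for keeping Avoider's graph acyclic or almost acyclic. They play in stages, and bound the length of a stage by the number of free edges divided by $b+1$. They then use a remainder modulo $b+1$ to decide who must take the dangerous edges. Forcan [5] recently improved their almost-acyclicity bound to a linear one, and related divisibility arguments appear in [1, 4].

In [2] there is one remainder, controlled by the choice of $b$. We keep a remainder at every vertex and restore it stage by stage, for every $b$. For Theorem 1 there are two steps.

1. Enforcer forces a spanning graph $G$ of large minimum degree, bounded maximum degree and large girth. The deletions needed for this disturb the remainders. The edges between unfinished vertices push the remainders in the opposite direction, which lets him repair them. One side of $K_{n,n}$ contains no such edges.
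2. A non-expanding set of size $s$ can be described through $G$ with $O(s)$ bits, rather than $s\log(n/s)$. A potential argument over these descriptions then loses no logarithmic factor.

## 2. Preliminaries

Put $q=b+1$ and $V=V(K_n)$.

### 2.1 The discarding game

Initially all edges are *live*. In each round Avoider claims one live edge, and Enforcer then *discards* some live edges. Claimed and discarded edges are *removed*, that is, they stop being live. The number of edges removed in a round must be divisible by $q$, unless no live edge remains. The game ends when no edge is live.

**Lemma 4.** *If Enforcer can force an increasing property in the discarding game, he can force it in the strict $(1:b)$ game.*

*Proof.* Enforcer simulates the discarding game. Call an edge *trash* if it is discarded in the simulation but free in the real game. While live edges remain, he claims only trash, and he keeps the number of trash edges divisible by $q$ before each move of Avoider.

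If Avoider claims trash, the simulation does not advance. If she claims a live edge, he makes his simulated discards. In either case, unless the simulation has ended, the number of trash edges is now $-1$ modulo $q$, and he claims $b$ of them. When the simulation ends, Avoider's real graph contains her simulated graph. ∎

We use the discarding game until the end of Section 5.

### 2.2 Constants and a partition of the board

Set
$$K=16(C+1),\qquad \delta=\frac1{200K},\qquad \theta=\frac1{500K},\qquad \varepsilon=\frac{\theta}{400K},$$
$$\lambda=\frac{80K}{\theta},\qquad \Delta=K+\lambda,\qquad \Gamma=500\Delta K .$$
Let $c$ be sufficiently small in terms of these constants, and let $n$ be large. Put
$$\gamma=\frac\Gamma n,\qquad \ell=\lceil\ln^2n\rceil,\qquad g=\Big\lfloor\frac{\ln n}{100\ln\Delta}\Big\rfloor,\qquad \omega=\lceil n^{0.1}\rceil .$$
In particular $\gamma q\le1/2$. Implicit constants may depend on $C$.

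Given an edge colouring $\chi$ with colours in $[\lambda]$, say that a pair $(y,j)\in V\times[\lambda]$ *meets* a vertex $v\ne y$ if $\chi(vy)=j$.

**Lemma 5.** *We can choose $\chi$, and declare each edge to be* reserve*,* shared*, or* owned *by one of its ends, so that the following hold.*

* **(P1)** *Each vertex owns at least $n/5$ edges and lies in at most $2n/\lambda$ edges of each colour.*
* **(P2)** *Disjoint sets $X,Y\subseteq V$ of size at least $\omega$ are joined by at least $|X||Y|/5$ shared edges.*
* **(P3)** *If $X\subseteq V$ and $Y\subseteq V\times[\lambda]$ have size at least $\omega$, there are at most $2|X||Y|/\lambda$ meetings between $Y$ and $X$.*
* **(P4)** *The number of reserve edges is divisible by $q$. Disjoint sets of size at least $\delta n$ are joined by at least $\delta^2n^2/6$ reserve edges.*

*Proof.* Give each edge, independently, a uniform colour and one of its four possible types uniformly. Chernoff's inequality gives (P1) with high probability.

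For fixed $X,Y$, it also bounds the failure probability of (P2), of the analogue of (P2) for reserve edges, and of (P3) by $\exp(-\Omega(|X||Y|))$. For (P3), note that each edge contributes at most two meetings. There are at most $(\lambda n)^{|X|+|Y|}$ choices of sets of given sizes, and $|X||Y|\ge\omega(|X|+|Y|)/2$, so a union bound applies.

Finally, change fewer than $q$ reserve edges into shared edges to obtain (P4). ∎

### 2.3 Greedy discarding

The next lemma is the argument behind the criterion of Hefetz, Krivelevich and Szabó [7], which goes back to Erdős and Selfridge.

Consider a set of live edges, called a *board*, and a finite family of *tests*. Each test has a nonnegative weight and regards some edges of the board as *useful*. The *weight of an edge* is the total weight of the tests for which it is useful. The *potential* is the total weight of all tests.

Assume that claiming an edge at least halves the weight of each test for which it is useful, and that discarding it multiplies these weights by $1+\gamma$. Assume that other tests are unaffected, and that a discard does not change the usefulness of other edges. A *greedy reply* is a sequence of at most $q$ discards, each of an edge of minimum current weight.

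**Lemma 6.** *Any sequence of at most $q$ discards multiplies the potential by at most $2$. A greedy reply and Avoider's next claim on the board together do not increase the potential, provided nothing else happens on the board in between.*

*Proof.* The first statement holds since $(1+\gamma)^q\le e^{1/2}$. For the second, let $w$ be the largest weight of an edge at the moment of its greedy discard. The reply adds at most $q\gamma w\le w/2$ to the potential. Discards do not lower the weights of the remaining edges, so the next claimed edge has weight at least $w$. Claiming it lowers the potential by at least $w/2$. ∎

## 3. Enforcer's strategy

### 3.1 The state of the game

Each vertex is *active*, *waiting*, *served* or *pooled*. Initially all are active. The live edges are partitioned into:

* the reserve edges;
* the shared edges, which always have two active ends;
* a *stock* $B(v)$ for each active or waiting vertex $v$, initially the set of edges it owns;
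* the *pool*, initially empty.

An edge $vy\in B(v)$ has *tail* $v$ and *head* $y$. When $v$ becomes pooled, $B(v)$ is moved into the pool, and its edges keep their tails and heads.

The *front* consists of the live shared edges and the stocks of the active vertices. Let $G$ be the graph of the edges that Avoider has claimed from the front. A vertex will *leave*, meaning that it stops being active, when its degree in $G$ reaches $K$. We also keep a set $W$ of *private neighbours*, initially empty.

Play is divided into phases, the first of which is the *opening*. Enforcer has two ways to make the number of edges removed so far in the current round divisible by $q$. Each uses fewer than $q$ discards.

* To **pad at $x$**, he takes these edges from $B(x)$.
* To **levy**, he takes them one at a time from the stocks of active vertices. Each edge is *paid* by an active vertex that has paid least so far in the current phase.

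### 3.2 The tests

**Reserve tests.** There is one test for each pair of disjoint sets $X,Y$ of size at least $\delta n$. Its useful edges are the reserve edges between $X$ and $Y$. If there are initially $m$ of these, its initial weight is $(1+\gamma)^{-m}$. Discarding a useful edge multiplies the weight by $1+\gamma$, and claiming one sets it to zero.

**Pool tests.** Number the edges of $G$ at each vertex in the order in which they are claimed. An *address* is a sequence $(v;i_1,\dots,i_k)$ with $v\in V$, $k\ge0$ and $i_1,\dots,i_k\in[\Delta]$. It is a *root* if $k=0$.

An address describes the walk that starts at $v$ and, at step $j$, follows edge number $i_j$ at the current vertex. If this walk exists in the current graph $G$, the address *points to* its last vertex. Once an address points to a vertex, it does so forever.

A pool test is a triple $(s,A,M)$ such that:

* $s$ is an integer with $\ell/K\le s\le\delta n$;
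* $A$ is a prefix-closed set of at most $Ks$ addresses, at most $Ks/\ell$ of which are roots;
* $M\subseteq A$.

Its initial weight is $e^{-3\Delta Ks}$.

For given $s$ there are at most $(n+1)^{Ks/\ell}\le e^{Ks}$ choices of roots. Given the roots, $(A,M)$ is determined by listing, for each address in breadth-first order, its one-step extensions in $A$ and whether it lies in $M$. So there are at most $e^{Ks}2^{(\Delta+1)Ks}\le e^{2\Delta Ks}$ tests with parameter $s$. Hence **the initial pool potential is less than $1$.**

When a vertex $x$ becomes pooled, it becomes a *member* of each test for which some address in $M$ points to $x$ at that moment.

Fix a test and a live pool edge whose tail is a member. The edge is *stale* for the test if Avoider has already claimed a pool edge with the same head and with a member as tail. Otherwise it is *useful*. The weight of the test changes only as follows:

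* claiming a useful edge halves it;
* discarding a useful edge multiplies it by $1+\gamma$;
* during the opening only, discarding a stale edge multiplies it by $1-\gamma$.

Thus Lemma 6 applies to the reserve throughout, and to the pool after the opening.

Let $\Phi(x)$ be the total weight of the tests having $x$ as a member. A pool edge with tail $x$ is *light* if its weight is at most $\Phi(x)/2$.

### 3.3 Replies

**Reserve round.** If Avoider claims a reserve edge, Enforcer makes a greedy reply of $q-1$ reserve edges.

**Front round.** Suppose she claims a front edge $xy$. Let $x$ be its tail, or either end if it is shared, and call $x$ the *payer*. Enforcer adds $xy$ to $G$ and does the following. Statuses change only in the last step.

* **(F1)** If $y$ is not active and now has degree $K+j$ in $G$, the pair $(y,j)$ is *triggered*. He discards all front edges of colour $j$ at $y$.
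* **(F2)** He discards all front edges whose ends are at distance at most $g$ in $G$.
* **(F3)** He pads at $x$.
* **(F4)** Each $z\in\{x,y\}$ that has just reached degree $K$ leaves. Every live shared edge $zv$ is moved to $B(v)$, and we say that $v$ *gains* it. In the opening, $z$ becomes pooled. In later phases $z$ becomes waiting, and Enforcer discards the edges of $B(z)$ with head in $W$ and pads at $z$.

**Waiting round.** Suppose she claims $xy\in B(x)$, where $x$ is waiting. Again call $x$ the payer. The vertex $y$ becomes a private neighbour of $x$ and joins $W$. Enforcer discards all edges with head $y$ from the stocks of waiting vertices, and pads at $x$. If $x$ now has $K$ private neighbours, it becomes served. In that case he discards all of $B(x)$ and levies.

Between rounds, no waiting stock contains an edge with head in $W$. So different vertices have disjoint sets of private neighbours.

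**Pool round.** Suppose she claims a pool edge. In the opening, Enforcer discards $\lfloor1/(8\gamma)\rfloor$ further pool edges with the same tail, or all of them if there are fewer. After the opening, he makes a greedy reply of $q-1$ pool edges.

**End of an opening round.** In the opening, every front or pool round has two final steps. Enforcer discards light edges, one at a time, until none is left. Then he levies.

### 3.4 Phases and counters

The opening ends with the first round after which at most $\varepsilon n$ vertices are active. A later phase that starts with $u$ active vertices has a length and a *target* $\sigma_0$ given by the following table, where $t=\lceil\theta u\rceil$.

| Phase | Starts with | Ends when | Target $\sigma_0$ |
|---|---|---|---|
| main | $u>n^{0.7}$ | at least $t$ vertices have left in it | $2Kt$ |
| first closing | $n^{0.45}<u\le n^{0.7}$ | at most $n^{0.45}$ vertices are active | $4Ku$ |
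| second closing | $u\le n^{0.45}$ | no vertex is active | $4Ku$ |

At most two vertices leave per round. So every phase starts with $u\ge n^{0.45}-2$, and both closing phases occur. There are $O(\ln n)$ phases.

When a phase ends, all waiting vertices become pooled. If active vertices remain, the next phase begins at once, within the same round, with a *reset*. Resets use an integer counter $\sigma(v)$, kept after the opening for each active or waiting vertex $v$. A reset has three steps.

1. Enforcer discards fewer than $q$ pool edges so that the size of the pool is divisible by $q$.
2. He adjusts each active vertex $v$.
   * At the start of the first main phase and of each closing phase, the reset is *hard*. He sets $\sigma(v)=\sigma_0$ and discards fewer than $q$ edges of $B(v)$ so that $q$ divides $\sigma(v)+|B(v)|$.
   * All other resets are *soft*. If $\sigma(v)<\sigma_0$, he discards $\sigma_0-\sigma(v)$ edges of $B(v)$ and sets $\sigma(v)=\sigma_0$.
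3. He levies.

Apart from step 2, the counters change only as follows.

* A gain by $v$ lowers $\sigma(v)$ by $1$.
* Each edge that $v$ pays in a levy raises $\sigma(v)$ by $1$.
* In a round with payer $x$, consider the edges outside $B(x)$ that are removed before the first padding. The counter $\sigma(x)$ falls by their number. Each other counter $\sigma(v)$ rises by the number of these edges that lay in $B(v)$.

These rules maintain the congruence
$$\sigma(v)+|B(v)|\equiv0\pmod q.$$
Indeed, if the payer's counter falls by $h$, then its stock loses $-h$ edges modulo $q$. Also, (F4) removes a multiple of $q$ edges from $B(z)$. The congruence has the following consequence:
$$\text{if $x$ becomes served with }\sigma(x)\ge0,\text{ the resulting levy has at most }\sigma(x)\text{ edges.}\tag{1}$$

After the last phase, only the pool and the reserve remain. Enforcer continues his greedy replies. If the board just played runs out during a reply, he makes up the difference from the other board as far as possible. Since the size of the reserve is divisible by $q$, this causes at most one extra batch of fewer than $q$ discards, and that batch is on the reserve.

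By construction, each round removes a multiple of $q$ edges or ends the game. It remains to check that the stocks can supply the prescribed discards.

## 4. The stocks stay large

**Proposition 7.** *Every active or waiting vertex always has at least $n/10$ edges in its stock.*

Regard discards as made one at a time. Throughout this section, consider the play up to the first violation of the proposition, if there is one. Until that moment every instruction can be carried out.

### 4.1 Basic bounds

The front only shrinks. By (F1), a vertex of degree $K+\lambda$ in $G$ has no front edges left. Together with (F2), this gives:
$$G\text{ has maximum degree at most }\Delta\text{ and no cycle of length at most }g.\tag{2}$$

A ball of radius $g$ in $G$ has at most $2n^{0.01}$ vertices. Both ends of an edge discarded in (F2) lie in such a ball around the payer. So (F2) discards at most $n^{0.03}-1$ edges in a round, and at most $n^{0.03}$ edges at any one vertex during the whole game.

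Each front round raises the degree of an active vertex. Hence $e(G)\le Kn$, and a phase starting with $u$ active vertices has at most $Ku$ front rounds.

A vertex is the payer in at most $K$ front rounds and at most $K$ waiting rounds. In any phase after the opening, the total decrease of one counter from gains, front rounds and waiting rounds is therefore at most
$$u+K(u+n^{0.03})+Ku\le4Ku.\tag{3}$$

Finally, the payments of the active vertices within a phase differ by at most one. So when a vertex pays its $h$-th edge of a phase, every active vertex has paid at least $h-1$.

### 4.2 The levies

**Lemma 8.** *In the opening, each vertex pays at most $1+20\Gamma q/\varepsilon$ edges.*

*Proof.* A pool round removes at least $n/(8\Gamma)$ edges with a given tail, or all of them. So there are at most $(8\Gamma+1)n$ pool rounds in the opening. There are at most $Kn$ front rounds, and hence at most $10\Gamma n$ levies. Each has fewer than $q$ edges, and at least $\varepsilon n/2$ vertices are active throughout. ∎

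The next lemma is where the shared edges repair the remainders.

**Lemma 9.** *In a main phase, each vertex pays at most $t/20$ edges.*

*Proof.* Let $U$ be the set of vertices active at the start of the phase, and let $u=|U|$. Call a pair $(y,j)$ *heavy* if it meets more than $2u/\lambda$ vertices of $U$. By (P3), fewer than $\omega$ pairs are heavy. Choose a set $Y$ of exactly $Ku$ pairs that contains all pairs triggered in the phase.

Call $v\in U$ *unlucky* in this phase if one of the following holds.

1. More than $2Ku/\lambda$ pairs of $Y$ meet $v$.
2. The vertex $v$ is the payer in a round of the phase that triggers a heavy pair.
3. The phase is completed with $v$ still active, and fewer than $t/5$ originally shared edges join $v$ to the vertices that left in the phase.

Each case applies to fewer than $\omega$ vertices. This follows from (P3) in the first case and from (P2) in the third. In the second it holds because each pair is triggered at most once.

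Call a vertex *regular* if it is not unlucky in any main phase. All but $O(\omega\ln n)\le n^{0.2}$ vertices are regular.

We prove the lemma by induction on the phase, together with this statement: *just before the levy of the reset, every regular active vertex has $\sigma(v)=2Kt$.* The statement holds in the first main phase because that reset is hard. Assume that it holds in the current phase. Note that $2Ku/\lambda\le t/40$.

*Counters of regular vertices.* At most $t+1$ vertices leave in the phase, and fewer than $t$ have left at the time of any waiting round. So the counter of a regular vertex $v$ decreases in total by at most
$$(t+1)+K\big(2u/\lambda+n^{0.03}\big)+Kt\le2Kt .$$
It therefore stays nonnegative.

Front rounds raise it by at most $t/40+n^{0.03}\le t/20$ in total. There are at most $Kt$ waiting rounds. Each raises it by at most one, and only while $v$ is waiting.

*The total levy.* We show, one levy at a time, that the total levied in the phase is at most $ut/50$. As long as this holds, each vertex has paid at most
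$$1+\frac{ut/50}{u/2}\le\frac t{20}.$$
A regular vertex that is served next therefore has counter at most $2Kt+t/20+Kt+t/20\le4Kt$. By (1), its levy has at most $4Kt$ edges.

The reset and the irregular vertices each cause a levy of fewer than $q$ edges. So the total, including the next levy, is at most
$$(1+n^{0.2})q+4Kt^2\le\Big(\frac1{125}+o(1)\Big)ut<\frac{ut}{50},$$
where we used $ut\ge\theta n^{1.4}$. This proves the bound of the lemma for the current phase.

*The next reset.* Suppose that another main phase follows, and let $v$ be regular and still active. At least $t/5$ originally shared edges join $v$ to vertices that left in the current phase. Each of these was gained by $v$ unless it was claimed, or discarded in (F2). Hence, at the end of the phase,
$$\sigma(v)\le2Kt+\frac t{20}+\frac t{20}-\Big(\frac t5-K-n^{0.03}\Big)\le2Kt-\frac t{20}.$$
The next phase has parameter $t'\ge\theta(u-t-1)\ge(1-\theta)t-2$. Its target satisfies
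$$2Kt'\ge2Kt-\frac t{250}-4K\ge\sigma(v).$$
So the soft reset sets $\sigma(v)=2Kt'$, which completes the induction. ∎

**Lemma 10.** *In a closing phase, each vertex pays at most $q+o(n)$ edges.*

*Proof.* The counters start at $4Ku$. By (3), each counter is always at least the amount that its vertex has paid in the phase. In particular, all counters are nonnegative.

After the reset, the sum of the counters of the active and waiting vertices is at most $4Ku^2+q$. It never exceeds this value during the phase. Indeed, gains lower it, and a payer's counter falls by at least as much as the others rise. When a vertex is served, its counter leaves the sum, and by (1) the levy adds at most that much.

So if a vertex pays its $h$-th edge while $a$ vertices are active, then $a(h-1)\le4Ku^2+q$. In the first closing phase $a>n^{0.45}$ and $u\le n^{0.7}$, which gives $h=O(n^{0.95})$. In the second, $a\ge1$ and $u\le n^{0.45}$, which gives $h\le q+O(n^{0.9})$. ∎

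### 4.3 Proof of Proposition 7

We list all losses of $B(v)$ while $v$ is active or waiting.

* **Step (F1).** By (P1), at most $200Kn/\lambda\le n/100$ edges at $v$ have colour at most $100K$. An edge of larger colour is discarded only if its other end has degree more than $100K$ in $G$. Since $e(G)\le Kn$, there are at most $n/50$ such vertices. The loss is at most $0.03n$.
* **Step (F2).** The loss is at most $n^{0.03}$.
* **Edges with head in $W$.** At most $\varepsilon n$ vertices ever wait, so the loss is at most $|W|\le K\varepsilon n\le0.01n$.
* **Claims, paddings and hard resets.** The loss is at most $(2K+4)q$.
* **Soft resets.** Every counter is at least the target after a reset, and the targets of the main phases do not increase. By (3), a soft reset costs at most $4Ku$, where $u$ refers to the preceding phase. These values of $u$ shrink by a factor of at least $1-\theta$ each time. The total is at most $4K\varepsilon n/\theta=0.01n$.
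* **Levies.** The parameters $t$ of the main phases sum to at most $\varepsilon n$. By Lemmas 8–10, the loss is at most $20\Gamma q/\varepsilon+\varepsilon n/20+2q+o(n)$.

For small $c$ and large $n$, the sum is less than $0.06n$. The stock starts with at least $n/5$ edges, so no violation occurs. ∎

Thus the strategy is legal. At the end no live edge remains, so every vertex is served or pooled. Each pooled vertex brought at least $n/10$ edges into the pool.

## 5. Avoider's graph expands

**Lemma 11.** *Avoider claims an edge between every two disjoint sets of size at least $\delta n$.*

*Proof.* By (P4), and since $\Gamma\delta^2\ge500$, the initial reserve potential is at most
$$3^n\exp(-\Gamma\delta^2n/12)<1/8 .$$
Pair each greedy reply on the reserve with the next claim there. Lemma 6 applies to all these pairs, leaving over at most two replies and the one extra batch. So the final potential is less than $1$. A test for which Avoider claimed no useful edge would have final weight exactly $1$. ∎

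**Lemma 12.** *The final pool potential is at most $n^{O(1)}$.*

*Proof.* Pooling a vertex changes no test's weight. We first show that the potential does not increase over any round of the opening.

Discarding a light edge of weight $w$ and tail $x$ changes the potential by $\gamma w-\gamma(\Phi(x)-w)\le0$.

A pool edge claimed in the opening is not light. If its tail is $x$, the claim lowers the potential by at least $\Phi(x)/4$, where $\Phi(x)$ is evaluated before the claim. The following discards with tail $x$ number at most $1/(8\gamma)$, so they add at most $(e^{1/8}-1)\Phi(x)\le\Phi(x)/4$. Hence the potential is less than $1$ at the end of the opening.

Afterwards, pair each greedy reply on the pool with the next claim there, unless a phase ends in between. This leaves $O(\ln n)$ unpaired replies and $O(\ln n)$ batches of discards made in resets. By Lemma 6, each of these at most doubles the potential, and the pairs do not increase it. ∎

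**Lemma 13.** *In Avoider's final graph, $|N(S)|\ge C|S|$ whenever $|S|\le\delta n$.*

*Proof.* Suppose that $S$ is a counterexample. Put $s=|S|$ and $D=S\cup N(S)$, so that
$$|D|<Ks/16\le n/200 .$$
Served vertices have disjoint sets of $K$ private neighbours. So at most $|D|/K\le s/16$ vertices of $S$ are served.

*Most of $S$ is anchored.* For $x\in S$, let $E_x$ consist of the first $K$ edges of $G$ at $x$. These edges lie inside $D$ and are present when $x$ leaves.

Build a graph $F$ on $D$, starting with no edges. Call a component of $F$ *big* if it has at least $\ell$ vertices. Process the vertices $x\in S$ in the order in which they leave, breaking ties arbitrarily.

* If some end of an edge of $E_x$ lies in a big component, call $x$ *anchored* and leave $F$ unchanged.
* Otherwise, add $E_x$ to $F$.

A big component never changes once it is formed, and every component has at most $(K+1)\ell$ vertices.

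A graph of minimum degree at least $3$ with no cycle of length at most $g$ has at least $2^{\lfloor g/2\rfloor}=n^{\Omega(1)}$ vertices in each component. By (2), $F$ therefore has no subgraph of minimum degree at least $3$. Hence $e(F)\le2|D|$.

Each unanchored vertex of $S$ has degree at least $K$ in $F$. So at most $4|D|/K\le s/4$ vertices of $S$ are unanchored. Consequently, at least $s/2$ vertices of $S$ are both anchored and pooled. In particular a big component exists, and so $s\ge\ell/K$.

*A test that describes $S$.* Choose a rooted spanning tree in each big component. Let $A$ contain the addresses of all paths in these trees that start at the root.

We assign an address to each anchored vertex $x$. If $x$ was in a big component when it was processed, use its tree address. Otherwise, some edge $xy\in E_x$ had $y$ in a big component at that time. Extend the tree address of $y$ along $yx$, add this address to $A$, and assign it to $x$. Let $M$ be the set of assigned addresses.

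The set $A$ is prefix-closed. It has at most $|D|+s\le Ks$ elements and at most $|D|/\ell\le Ks/\ell$ roots. So $(s,A,M)$ is a pool test.

Every edge used by the address of an anchored vertex $x$ is already present when $x$ leaves. Hence the members of this test are exactly the anchored pooled vertices of $S$.

*Its final weight.* A claimed pool edge whose tail is a member has its head in $D$. This has three consequences.

* The weight is halved at most $|D|\le Ks$ times, since each halving uses a new head.
* At most $s|D|\le sn/200$ stale edges are discarded.
* Every pool edge with a member as tail and with head outside $D$ is discarded while useful. There are at least $(s/2)(n/10-n/200)\ge sn/25$ such edges.

We have $\ln(1+\gamma)\ge\gamma/2$ and $\ln(1-\gamma)\ge-2\gamma$. So the logarithm of the final weight is at least
$$-3\Delta Ks-Ks+\frac{\Gamma s}{50}-\frac{\Gamma s}{100}\ \ge\ \Delta Ks\ \ge\ \ln^2n .$$
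This contradicts Lemma 12. ∎

**Proof of Theorem 1.** Since $\delta\le1/2C$, Lemma 11 gives an edge between every two disjoint sets of size at least $n/2C$. Lemma 13 gives the expansion of sets of size at most $\delta n$. If $\delta n<|S|<n/2C$, then Lemma 11 gives
$$|N(S)|\ge n-|S|-\delta n\ge n/2\ge C|S| .$$
So Enforcer forces a $C$-expander in the discarding game. This property is increasing, and Lemma 4 completes the proof. ∎

## 6. The bipartite board

We now prove Theorem 3. The notation is independent of Sections 2–5, except that $q=b+1$. If $b>n$, Avoider claims fewer than $n$ edges and wins. So assume $\beta\le1$ and $\beta n\le q\le n+1$.

Call the two sides of $K_{n,n}$ *rows* and *columns*. We consider positions between rounds. Let $f(v)$ be the number of free edges at a row $v$. A set $U$ of rows has *level $k$* if $f(v)\le kq$ for all $v\in U$. We use only $k\le\lceil n/q\rceil$, so $kq\le2n$.

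With $k$ fixed, the *deficit* of $U$ is
$$d(U)=\sum_{v\in U}\big(kq-f(v)\big).$$
The deficit of an individual row never decreases. To *clear for $U$*, Avoider claims free edges not incident with $U$ for as long as any exist.

**Lemma 14.** *Suppose $U$ has level $k\ge1$ and $d(U)\ge X$. Then Avoider can obtain a set $U'\subseteq U$ of level $k-1$ with $|U'|\ge X/2n-1$, without claiming an edge at $U'$.*

*Proof.* She clears for $U$. While some $v\in U$ has $f(v)>(k-1)q$, she deletes $v$ from $U$ and clears again.

After each clearing, $d(U)$ equals $kq|U|$ minus the total number of free edges. The clearing that follows the deletion of $v$ lasts at least $k$ rounds. Every round except possibly the last of the game uses $q$ edges. So $d(U)$ does not decrease from one clearing to the next, except possibly once, by less than $q$. The final set satisfies $kq|U'|\ge X-q$. ∎

**Lemma 15.** *Fix $\alpha\in(0,1]$ and a positive integer $L$, and let $n$ be large. Suppose $U$ has level $k\ge1$ and size $u\ge\alpha n$. Then Avoider can obtain a set $U'\subseteq U$ of level $k-1$ such that one of the following holds.*

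1. *$|U'|\ge\beta u/50$, and her new edges at $U'$ use at most $u/8L$ columns.*
2. *$|U'|\ge\beta u^2/(500Ln)$, and she has no new edge at $U'$.*

*Proof.* Put $X=\beta u^2/(200L)$. Start with $F=U$ and $P=\varnothing$. A row leaves $F$ as soon as Avoider claims an edge at it. If $d(F)\ge X$ at any time, she applies Lemma 14 to $F$ and obtains outcome 2. Assume that this never happens.

She makes $m=\lfloor u/8L\rfloor$ *attempts*, each of which uses at most $L$ rows of $F$. Before each attempt she clears for $F\cup P$.

At the start of an attempt, $|F|\ge7u/8$ and $d(F)<X$. So at least $u/2$ rows of $F$ have deficit at most $4X/u\le q/2$. Call these rows *good*. Each has at least $q/2$ free edges, so some column $w$ has free edges to at least $\beta u/4$ good rows.

Avoider claims free edges from $w$ to good rows until she has claimed $L$ of them (*success*) or none is left (*failure*). After a success, the $L$ rows used join $P$. After a failure, the rows used are abandoned.

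The rows used in one attempt have total deficit at most $4XL/u$ at its start. Summed over all attempts, this is at most $X/2$.

In a failure, at least $\beta u/4-L\ge\beta u/5$ rows that remain in $F$ lose a free edge. If at least $m/2\ge u/17L$ attempts failed, we would end with
$$d(F)\ge\frac{\beta u^2}{85L}-\frac X2\ge X,$$
contrary to our assumption.

So at least $u/17L$ attempts succeed. During a success, every edge claimed by either player is incident with a row that lies in $F\cup P$ both before and after the attempt. Allowing for the last round of the game, we end with
$$d(F\cup P)\ge\frac{uq}{17}-q-\frac X2\ge\frac{uq}{20},$$
since $X/2\le uq/400$. Lemma 14 applied to $F\cup P$ gives outcome 1. ∎

**Proof of Theorem 3.** We find constants $\tau(k,\alpha)>0$ with the following property for large $n$. If a set of at least $\alpha n$ rows has level $k$ and has at most $\tau(k,\alpha)n$ neighbours in Avoider's graph, then she can win.

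For $k=0$ take $\tau(0,\alpha)=\alpha/2$. The set has no free edges, so it violates Hall's condition permanently.

For $k\ge1$, put $\tau_1=\tau(k-1,\beta\alpha/50)$ and $L=\lceil1/\tau_1\rceil$, and let
$$\tau(k,\alpha)=\min\Big\{\frac{\tau_1}2,\ \tau\Big(k-1,\frac{\beta\alpha^2}{500L}\Big)\Big\}.$$
Apply Lemma 15. In outcome 1, the new set has at least $\beta\alpha n/50$ rows and at most $\tau_1n/2+n/8L\le\tau_1n$ neighbours. In outcome 2, it has at least $\beta\alpha^2n/(500L)$ rows and no new neighbours. In both cases the induction hypothesis applies.

At the start of the game, the set of all rows has no neighbours and has level $\lceil n/q\rceil\le\lceil1/\beta\rceil$. Hence Avoider wins. ∎

## 7. Remaining questions

We have not optimised the constants. Our proof does not decide whether $f^-=f^+$ in the Hamiltonicity game, or whether these thresholds are $(1/2+o(1))n$, as they are for connectivity. The exact order of the perfect matching thresholds on $K_{n,n}$ also remains open.
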